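\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=420pt,marginratio=1:1]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfF}{\mathsf F}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\rvd}{\mathrm{rvd}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
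\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Counting surfaces on abelian 4-folds]{Counting surfaces on abelian 4-folds:\\ Weil classes and semi-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly when the reduced surface counting cycles of Bae-Kool-Park detect a Weil class on an abelian 4-fold. Up to isogeny, this happens if and only if the 4-fold is of split Weil type and $2$ is unramified in its imaginary quadratic field. In all other cases Bloch's problem on semi-regular representatives has a negative answer, although the classes are algebraic. The obstruction comes from Hochschild cohomology and from an integrality property of Cayley forms.

For the converse we construct an infinite series of semi-regular surfaces. For each odd $N\geq 1$ it contains smooth surfaces with $\chi(\cO)=3N-1$ and $K^2=21N-5$, beginning with the Schoen surfaces.
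\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Deformation theory is one of the few general sources of algebraic cycles. Bloch \cite{Blo} proved that a \emph{semi-regular} local complete intersection follows every deformation along which its class stays Hodge. He also raised the problem of finding such representatives \cite[\S7]{Blo}: given an algebraic class $z$ of codimension $p$ and a polarization $h$, is $az+bh^p$ the class of a semi-regular local complete intersection for some integers $a\neq0$ and $b$? Buchweitz and Flenner \cite{BF} carried the theory over to sheaves.

On a Calabi-Yau 4-fold $X$, Bae, Kool and Park \cite{BKP} found a virtual form of semi-regularity. They consider the Hilbert scheme $\cP^{(-1)}_v(X)$ and two spaces of stable pairs $\cP^{(0)}_v(X)$, $\cP^{(1)}_v(X)$. These parametrize 2-dimensional pairs $(F,s)$ with
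\[\ch(F)=v=(0,0,\gamma,\beta,n-\gamma\cdot\td_2(X)).\]
Starting from the Oh-Thomas cycle \cite{OT}, they construct reduced virtual cycles
\[[\cP^{(q)}_v(X)]^\red\in A_{\rvd}(\cP^{(q)}_v(X)),\qquad \rvd=n-\tfrac12\gamma^2+\tfrac12\rho_\gamma,\]
where $\rho_\gamma$ is the rank of the form $\int_X\iota_{\xi_1}\iota_{\xi_2}\gamma\cup\omega$ on $H^1(X,T_X)$. A single semi-regular point makes this cycle non-zero, and a non-zero cycle implies the variational Hodge conjecture for $\gamma$ \cite[Thm.~1.7, 1.13]{BKP}. One would like to know how far this criterion reaches.

The classical test is provided by Weil's Hodge classes on abelian 4-folds \cite{Wei}. Markman proved that they are algebraic, first in the split case using hyperk\"ahler varieties \cite{Mar1}, and then in general by passing to abelian 6-folds \cite{Mar2}. For one family with field $\Q(\sqrt{-3})$, Schoen \cite{Sch} found smooth representatives, and these appear as semi-regular examples in \cite[\S4.6]{BKP}. We answer the two questions that this leaves open.
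\begin{enumerate}
\item[(A)] For which Weil classes can a reduced virtual cycle be non-zero?
\item[(B)] Do Schoen's surfaces have analogs for other fields?
\end{enumerate}

\subsection{Weil classes}
Let $K=\Q(\sqrt{-d})$ with $d>0$ square-free. A \emph{polarized abelian 4-fold of Weil type} $(X,K,h)$ consists of an abelian 4-fold, an embedding $K\subset \mathrm{End}(X)_\Q$, and a rational ample class. We require that both eigenspaces $V_\pm\subset H^1(X,\C)$ of $K$ meet $H^{1,0}$ in dimension two, and that $h\in V_+\otimes V_-$. The \emph{Weil classes} form the plane
\[W=H^4(X,\Q)\cap\big(\textstyle\bigwedge^4V_+\oplus\bigwedge^4V_-\big).\]
We call a class \emph{exceptional} if it equals $ah^2+w$ with $a\in\Q$ and $0\neq w\in W$. For the very general member of a Weil family, these are all the rational $(2,2)$-classes outside $\Q h^2$.

In a basis $z_1,\dots,z_4$ of $V_+$ defined over $K$, we have $\sqrt{-d}\,h=\sum c_{jk}z_j\bar z_k$ for a Hermitian matrix $(c_{jk})$. The triple is \emph{split} if $\det(c_{jk})$ is a norm from $K$. Every $K$ has both split and non-split families; see \cite{vG1} for these facts.

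\begin{theorem}[Corollary \ref{cor:nec}, Theorem \ref{thm:exist}]\label{thm:main}
Let $(X,K,h)$ be a polarized abelian 4-fold of Weil type and $q\in\{-1,0,1\}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $[\cP^{(q)}_v(X')]^\red\neq0$ for some $X'$ isogenous to $X$ and some $v$ whose surface class $\gamma$ is exceptional.
\item[(ii)] Some $X'$ isogenous to $X$ contains a surface of exceptional class whose ideal sheaf is semi-regular.
\item[(iii)] $(X,K,h)$ is split and $d\equiv3\pmod 4$.
\end{enumerate}
Moreover, for any $v$ as in \textup{(i)}, with $\gamma=ah^2+w$, there is an integer $N\geq1$ such that
\[K=\Q(\sqrt{1-4N}),\quad w^2=2,\quad \gamma^2=6N+2,\quad n=3N-1,\quad \rvd=4.\]
\end{theorem}

No genericity is assumed, and the vanishing takes place in the Chow group of the moduli space. For local complete intersection surfaces, semi-regularity of the ideal sheaf is Bloch's condition \cite[Prop.~1.9]{BKP}. Hence we obtain:

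\begin{corollary}\label{cor:bloch}
Suppose that $(X,K,h)$ is not split, or that $2$ ramifies in $K$, e.g.\ $K=\Q(i)$. Then no class $aw+bh^2$ with $a\neq0$ and $0\neq w\in W$ is the class of a semi-regular local complete intersection.
\end{corollary}

Thus Bloch's problem has a negative answer for classes whose Hodge locus is smooth and which are algebraic along the whole Weil family. Passing to higher rank removes the condition at $2$, but not the splitting condition.

\begin{theorem}[Corollary \ref{cor:nec}, Proposition \ref{prop:sheaf}]\label{thm:rank}
If $(X,K,h)$ carries a simple semi-regular sheaf of rank $r>0$ for which $\ch_2-c_1^2/2r$ is exceptional, then it is split. Conversely, for every $K$ some split triple carries such a sheaf of rank two.
\end{theorem}

\subsection{Hochschild cosections}
The reduction in \cite{BKP} uses the cosections given by $H^1(X,T_X)$. When $X$ has holomorphic 2-forms, the Hochschild cohomology $\HH^2(X)$ supplies more. We measure the difference by a non-negative integer $\ex(u)$, the \emph{excess} of a Chern character $u$ (Definition \ref{def:ex}).

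\begin{theorem}[Theorem \ref{thm:van}, Corollary \ref{cor:onen}]
Let $X$ be any Calabi-Yau 4-fold. If $[\cP^{(q)}_v(X)]^\red\neq0$, then $\ex(1-v)=0$. If $X$ has a non-degenerate holomorphic 2-form, then for fixed $\gamma$ and $\beta$ the reduced virtual cycle is non-zero for at most one $n$.
\end{theorem}

For an exceptional class, vanishing excess forces $u=1-v$ to be a tensor product of two spinors for $\mathrm{Spin}(8)$. The virtual dimension bounds its norm: $\chi(u,u)\leq4$. The tensor decomposition is a priori defined over a quadratic field, and we use the bound to show that it is defined over $\Q$. Condition (iii) follows from this.

\subsection{Semi-regular surfaces}
Our answer to (B) is explicit. Let $C\subset J$ be a genus two curve in its Jacobian and $\pi:J\to A$ an isogeny of degree $N$ such that $\pi(C)$ is nodal. Inside $A\times J$ consider
\begin{equation}\label{eq:S}
S=(A\times\{0\})\ \cup\ \{(\pi(p),p+p'):p,p'\in C\}\ \cup\ (\Sigma\times J),
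\end{equation}
where $\Sigma$ is the set of nodes. We show that $S$ is semi-regular and that its class is exceptional for $K=\Q(\sqrt{1-4N})$. For odd $N$, and a suitable choice of $C$ and $\pi$, it can be smoothed.

\begin{theorem}[Theorem \ref{thm:exist}]
Let $N\geq1$ be odd. Every split abelian 4-fold of Weil type for $\Q(\sqrt{1-4N})$ is isogenous to one containing a smooth connected semi-regular surface of exceptional class with
\[\chi(\cO_S)=3N-1,\qquad K_S^2=21N-5.\]
\end{theorem}

\subsection{Scope}
The paper decides what surface counting and Bloch's method can prove about Weil classes. It gives no new case of the Hodge conjecture, which is known for abelian 4-folds \cite{Mar2}. Semi-regularity is meant in the sense of \cite{Blo,BKP}. We do not exclude sheaves for which only the total Buchweitz-Flenner map, including its higher components, is injective. For $d\equiv7\pmod 8$ our surfaces are Cohen-Macaulay, and we do not know whether local complete intersections exist.

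\subsection{Related work}
The case $N=1$ of \eqref{eq:S} and its smoothing are due to Schoen \cite{Sch}; see also \cite{CMR}. Its class was analyzed by van Geemen \cite{vG2}. The study of Weil classes through pure spinors and Cayley classes, and the use of Fourier-Mukai transforms of box products, are Markman's ideas \cite{Mar1,Mar2,Mar3}. Section \ref{sec:surf} follows that strategy, with the two factors placed on different isogenous surfaces. Cosections attached to holomorphic 2-forms were introduced by Cao-Maulik-Toda \cite{CMT} and studied by Kiem-Park \cite[\S9]{KP}. Our vanishing theorem comes from their interaction with the cosections of \cite{BKP}.

\subsection{Notation and conventions}
\begin{itemize}
\item We work over $\C$, and Chow groups have rational coefficients. A Calabi-Yau 4-fold is a smooth projective 4-fold with a nowhere vanishing 4-form $\omega$.
\item A perfect complex $E$ is \emph{semi-regular} if the map $\mathsf{sr}:\Ext^2(E,E)_0\to H^3(X,\Omega^1_X)$, $e\mapsto\tr(\At(E)\circ e)$, is injective.
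\item Statements about virtual cycles hold for every orientation. Orientations exist on abelian 4-folds by \cite{JU}, because $\mathrm{Sq}^2$ vanishes on the cohomology of a torus.
\item For $u\in H^{\mathrm{ev}}(X)$, we write $u_k$ for the component in $H^{2k}$. If $u_0\neq0$, we put $\kappa(u)=u\,e^{-u_1/u_0}$. On an abelian 4-fold, Chern characters are integral and $\chi(u,u')=\int_Xu^\vee u'$ is an even form on $H^{\mathrm{ev}}(X,\Z)$.
\item The data $K$ and $h$ are transported along isogenies, and $\Delta:=\int_Xh^4/24$.
\end{itemize}

\section{Hochschild cosections}\label{sec:cos}

This section gives two constraints on a non-zero reduced virtual cycle. The first holds on any Calabi-Yau 4-fold $X$, and the second is special to abelian 4-folds.

\subsection{The excess}
Let $\HH^*(X)=\Ext^*_{X\times X}(\cO_{\mathrm{diag}},\cO_{\mathrm{diag}})$. Every perfect complex $E$ gives a ring homomorphism $\HH^*(X)\to\Ext^*(E,E)$, $\xi\mapsto\xi_E$. We use two standard facts.
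\begin{enumerate}
\item For $\eta\in\HH^4(X)$, the number $\int_X\tr(\eta_E)\cup\omega$ is a linear function of $\ch(E)\in H^*(X,\C)$. Indeed, it is the pairing of $\eta$ with the Hochschild Chern character, which corresponds to $\ch(E)$ under the Hochschild-Kostant-Rosenberg isomorphism \cite{Cal}.
\item The locally trivial classes form a subspace
\[\sfF=H^2(X,\cO_X)\oplus H^1(X,T_X)\subset\HH^2(X)\]
with quotient $H^0(X,\bigwedge^2T_X)$. Up to sign, $\alpha_E=\alpha\cdot\mathrm{id}_E$ on the first summand and $\xi_E=\iota_\xi\At(E)$ on the second \cite{Tod}.
\end{enumerate}

\begin{definition}\label{def:ex}
For $u=\ch(E)$, define a symmetric form on $\HH^2(X)$ by
\[\sfB_u(\xi,\eta)=\int_X\tr(\xi_E\circ\eta_E)\cup\omega.\]
The \emph{excess} of $u$ is $\ex(u)=\rk\sfB_u-\rk(\sfB_u|_\sfF)$.
\end{definition}

If $\sfF_0\subset\sfF$ is a maximal non-degenerate subspace, then $\ex(u)$ is the rank of $\sfB_u$ on $\sfF_0^\perp$. In particular,
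\begin{equation}\label{eq:rad}
\ex(u)=0\quad\Longrightarrow\quad\sfF^\perp=\ker\sfB_u\quad\text{and}\quad\HH^2(X)=\sfF+\ker\sfB_u.
\end{equation}

\begin{lemma}\label{lem:sr}
A perfect complex $E$ of non-zero rank with $\ch(E)=u$ is semi-regular if and only if $\rk(\sfB_u|_\sfF)=\dim\Ext^2(E,E)$. In this case $\ex(u)=0$.
\end{lemma}

\begin{proof}
By Serre duality, $e\in\Ext^2(E,E)$ is orthogonal to the image of $\sfF$ exactly when $\tr(e)=0$ and $\mathsf{sr}(e)=0$; compare \cite[Prop.~4.9]{BKP}. So $E$ is semi-regular exactly when $\sfF\to\Ext^2(E,E)$ is onto. Both claims follow, since $\sfB_u$ is pulled back from the non-degenerate Serre pairing.
\end{proof}

\subsection{Vanishing}
The last assertion of Lemma \ref{lem:sr} has a virtual version.

\begin{theorem}\label{thm:van}
If $\ex(1-v)>0$, then $[\cP^{(q)}_v(X)]^\red=0$.
\end{theorem}

\begin{proof}
Write $\cP=\cP^{(q)}_v(X)$ and $u=1-v$. Let $\mathbb I$ be the universal complex and $\EE=R\mathcal Hom_{\pr}(\mathbb I,\mathbb I)_0[3]$. We recall the construction in \cite[\S4.4]{BKP}. A maximal non-degenerate subspace $V\subset H^1(X,T_X)$ gives an orthogonal splitting $\EE=\EE^\red\oplus(V\otimes\cO_\cP)[1]$. The reduced cycle is the square root Gysin pullback, for $\EE^\red$, of the class of the intrinsic normal cone $\mathfrak C_\cP$.

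Since $u_0=1$ and $u_1=0$, the subspace $\sfF_0=H^2(X,\cO_X)\oplus V$ is maximal non-degenerate in $\sfF$. By assumption there is a $\xi\in\sfF_0^\perp$ with $\sfB_u(\xi,\xi)\neq0$. Its action on $\mathbb I$, followed by orthogonal projection, is a map $\cO_\cP\to\EE^\red[-1]$. Let $\sigma$ be the dual cosection. At a closed point $I$, the class $\xi_I$ is already orthogonal to the image of $\sfF_0$. Therefore $\sigma^2$ takes the value $\sfB_u(\xi,\xi)\neq0$ at every closed point.

By the cone reduction lemma of Kiem-Li \cite{KL}, in the form \cite[Lem.~4.16]{BKP}, the support of $\mathfrak C_\cP$ lies in the kernel of $\sigma$. The square root Gysin pullback kills every cycle supported in the kernel of a cosection with nowhere vanishing square \cite[Lem.~5.9]{BKP}, \cite[\S8.3]{KP}.
\end{proof}

\begin{corollary}\label{cor:onen}
Suppose $X$ has a non-degenerate holomorphic 2-form. For fixed $\gamma,\beta$, there is at most one $n$ with $[\cP^{(q)}_v(X)]^\red\neq0$.
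\end{corollary}

\begin{proof}
Let $\eta\in\HH^2(X)$ lift a non-degenerate bivector field. The map $\HH^2(X)\to\Ext^2(\cO_x,\cO_x)=\bigwedge^2T_xX$ kills $\sfF$ and evaluates bivectors at $x$. Hence $\sfF\subset\ker\sfB_\pt$ and $\sfB_\pt(\eta,\eta)\neq0$. If $\ex(u)=0$, we may choose $\eta\in\ker\sfB_u$ by \eqref{eq:rad}. For $k\neq0$ and the form $\sfB_{u+k\,\pt}$, the vector $\eta$ is orthogonal to $\sfF$ and not isotropic. So $\ex(u+k\,\pt)>0$.
\end{proof}

\subsection{Translations}

\begin{proposition}\label{prop:trans}
Let $X$ be an abelian 4-fold, and suppose $\iota_\partial\gamma\neq0$ for all non-zero $\partial\in H^0(X,T_X)$. If $[\cP^{(q)}_v(X)]^\red\neq0$, then $\rvd\geq4$.
\end{proposition}

\begin{proof}
Let $\cP$ be a connected component, $\alpha$ its reduced cycle, and $m:X\times\cP\to\cP$ the translation action. We first show that $m^*\alpha=\pr_2^*\alpha$.

The two pullbacks of the universal complex to $(X\times\cP)\times X$ differ by a fibrewise translation, which preserves $\omega$. Hence $m^*\EE\cong\pr_2^*\EE$ as symmetric obstruction theories for $X\times\cP\to X$. The orientations agree, because they agree over $0\in X$. The two families of cosections indexed by $V$ agree at every closed point, and both vanish on the support of the relative cone. The affine line joining them therefore consists of non-degenerate families vanishing on that support, so they define the same reduced cycle. Square root Gysin pullbacks commute with flat pullback \cite[Lem.~4.4]{KP}, and the equality follows.

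The stabilizers of the action are finite. Otherwise a positive-dimensional abelian subvariety would preserve each component of the support of some pair, and its tangent vectors would annihilate $\gamma$. Restricting an ample line bundle on $\cP$ to the orbits thus gives an equivariant map $f:\cP\to Y$, where $Y\subset\Pic(X)$ is a component of ample classes. The action of $X$ on $Y$ is transitive with finite stabilizers. So $f$ is flat, and for a fibre $i:\cP_0\hookrightarrow\cP$ the action map $g:X\times\cP_0\to\cP$ is finite, \'etale and surjective. By \cite[Prop.~6.5]{Ful},
\[g^*\alpha=(1\times i)^!m^*\alpha=(1\times i)^!\pr_2^*\alpha=[X]\times i^!\alpha.\]
If $\rvd<4$, then $i^!\alpha\in A_{\rvd-4}(\cP_0)=0$, and hence $\alpha=0$.
\end{proof}

\section{Weil classes}\label{sec:weil}

We now compute $\sfB_u$ for exceptional classes and find those of excess zero. In this section and the next, $(X,K,h)$ is a polarized abelian 4-fold of Weil type.

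\subsection{The Hochschild form}
The lattice $\Lambda=H^1(X,\Z)\oplus H_1(X,\Z)$ has a natural even unimodular form. It acts on $H^*(X,\Z)$ by wedge product and contraction, with $xy+yx=(x,y)$. This is the spin representation, and $\chi$ is invariant under $\mathfrak{spin}(\Lambda)$ \cite{Che}, \cite[\S3]{Mar3}. The subspace
\[U=H^1(X,\cO_X)\oplus H^0(X,T_X)\subset\Lambda_\C\]
is isotropic. We have $\HH^*(X)=\bigwedge^*U$ and $\sfF=H^1(X,\cO_X)\wedge U$.

\begin{lemma}\label{lem:cliff}
With the Atiyah class normalized by $\ch(E)=\tr\exp\At(E)$, we have $\sfB_u(\xi,\eta)=\int_X(\xi\eta\cdot u)\cup\omega$ for $\xi,\eta\in\bigwedge^2U$.
\end{lemma}

\begin{proof}
Let $x_i$ and $\partial_i$ be dual bases of 1-forms and vector fields. Then $\At(E)=\sum x_i\,(\partial_i)_E$, and the classes $(\partial_i)_E$ anticommute. Contraction with $\partial_i$ is a derivation, so it acts on $\exp\At(E)$ as multiplication by $(\partial_i)_E$. The corresponding statement for $H^1(X,\cO_X)$ is clear. Apply this four times and take the trace.
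\end{proof}

The formula defines $\sfB_u$ for every $u\in\bigoplus H^{p,p}(X)$. For $\lambda\in H^{1,1}(X)$, conjugation by $e^\lambda$ preserves $U$ and $\sfF$. Hence $\sfB_u$ and $\sfB_{\kappa(u)}$ correspond under an automorphism of $U$ that preserves $\sfF$.

\subsection{Classes of excess zero}

\begin{proposition}\label{prop:hess}
Let $u$ be a rational class in $\bigoplus H^{p,p}(X)$ with $r=u_0\neq0$. Put $\kappa=\kappa(u)$ and suppose $\kappa_2=a_2h^2/2+w$ with $0\neq w\in W$.
\begin{enumerate}
\item If $a_2\neq0$ and $w^2\neq8a_2^2\Delta$, then $\rk(\sfB_u|_\sfF)=18$.
\item If $\ex(u)=0$, then $\rk\sfB_u=18$, $a_2\neq0$, and
\begin{equation}\label{eq:secant}
\kappa=b\,e^{sh}+b'e^{s'h}+w
\end{equation}
for some $b,b'\in\C$ and $s\neq s'$ with $s+s'\in\Q$ and $ss'=-a_2/r$. Moreover
\begin{equation}\label{eq:I}
\frac{w^2}{2\Delta}=bb'(s-s')^4=ra_2(s-s')^2,\qquad\chi(u,u)=2w^2>0,
\end{equation}
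and no non-zero $z\in U$ satisfies $z\wedge U\subset\ker\sfB_u$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may replace $u$ by $\kappa$. Choose bases $x_i$ of $H^{1,0}$ and $y_i$ of $H^{0,1}$ with
\[h=\sum x_iy_i,\qquad V_+=\langle x_1,x_2,y_3,y_4\rangle,\qquad V_-=\langle x_3,x_4,y_1,y_2\rangle,\]
and scale $\omega$ so that $\int_Xy_1y_2y_3y_4\,\omega=1$. Then
\[w=\mu\,x_1x_2y_3y_4+\nu\,x_3x_4y_1y_2,\qquad hw=0,\qquad w^2=2\mu\nu\Delta.\]
The Hodge-Riemann relations give $w^2>0$. A basis of $\bigwedge^2U$ is given by
\[e^0_{ij}=y_iy_j,\quad e^1_{ij}=\tfrac12(y_i\partial_j+\partial_iy_j),\quad e^2_{ij}=\partial_i\partial_j\qquad(i<j)\]
and $f_{ij}=y_i\partial_j+y_j\partial_i$ for $i\leq j$. All of these except the $e^2_{ij}$ together span $\sfF$.

\medskip
\noindent\emph{Step 1.} We show that $\ex(u)=0$ implies $\kappa_3\in\Q h^3$. For $i\leq2<j$, the derivation $f_{ij}$ kills $h$ and $w$. So $f_{ij}\kappa=f_{ij}\kappa_3$ lies in $H^{2,4}$, which $\sfF$ annihilates. By \eqref{eq:rad} we get $f_{ij}\in\ker\sfB_\kappa$, and pairing with the $e^2_{kl}$ gives $f_{ij}\kappa_3=0$.

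By hard Lefschetz, $\kappa_3=h^2\lambda$ with $\lambda=\sum\lambda_{kl}x_ky_l$ and $f_{ij}\lambda=0$. This says that $\lambda_{ii}=\lambda_{jj}$ and $\lambda_{il}=\lambda_{jl}=0$ for $l\neq i,j$. Letting $i$ and $j$ vary, we see that $\lambda$ is a multiple of $h$.

The restriction $\sfB_\kappa|_\sfF$ does not involve $\kappa_3$. So in both parts we may assume
\[\kappa=\sum_{k=0}^4a_k\frac{h^k}{k!}+w,\qquad a_0=r,\quad a_1=0.\]

\medskip
\noindent\emph{Step 2.} We decompose $\sfB_\kappa$ into blocks. On $e^{sh}$, the operator $\partial_i$ acts as $sy_i$. So $e^k_{ij}$ acts as $s^ky_iy_j$ and $f_{ij}$ acts as zero. By linearity, the polynomial part of $\kappa$ pairs $e^k_{ij}$ with $e^l_{i'j'}$ to $\pm a_{k+l}$ when $\{i,j,i',j'\}=\{1,2,3,4\}$, and contributes nothing else. The class $w$ contributes the 4-form with values $-\mu$ on $y_1y_2\partial_1\partial_2$ and $-\nu$ on $y_3y_4\partial_3\partial_4$, and zero on the other monomials. Put
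\[M=\begin{pmatrix}r&0&a_2\\0&a_2&a_3\\a_2&a_3&a_4\end{pmatrix},\qquad R=\begin{pmatrix}0&0&1\\0&-\frac12&0\\1&0&0\end{pmatrix}.\]
Then $\sfB_\kappa$ is the orthogonal sum of the following blocks:
\begin{enumerate}
\item[(a)] the zero form on the $f_{ij}$ with $i\leq2<j$;
\item[(b)] a non-degenerate form on the six remaining $f_{ij}$;
\item[(c)] $\pm\left(\begin{smallmatrix}0&M\\M&0\end{smallmatrix}\right)$ on $(e^\bullet_{13},e^\bullet_{24})$ and on $(e^\bullet_{14},e^\bullet_{23})$;
\item[(d)] $\left(\begin{smallmatrix}-\mu R&M\\M&-\nu R\end{smallmatrix}\right)$ on $(e^\bullet_{12},e^\bullet_{34})$.
\end{enumerate}
Restricting to $\sfF$ deletes the last row and column of $M$ and $R$. Block (d) then becomes $\left(\begin{smallmatrix}0&r\\r&0\end{smallmatrix}\right)\oplus\left(\begin{smallmatrix}\mu/2&a_2\\a_2&\nu/2\end{smallmatrix}\right)$. Under the hypotheses of (1), the rank on $\sfF$ is $6+8+4=18$.

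\medskip
\noindent\emph{Step 3.} Suppose $\ex(u)=0$. Then each block has the same rank as its restriction to $\sfF$. Block (c) gives $\rk M=\rk\mathrm{diag}(r,a_2)\leq2$. The characteristic polynomial of $R^{-1}M$ is therefore $T^3-IT$, where $I=ra_4+3a_2^2$. Block (d) has rank at most $4$, and its kernel is isomorphic to $\ker((R^{-1}M)^2-\mu\nu)$. Since $\mu\nu\neq0$, we conclude that
\[I=\mu\nu.\]
Thus $R^{-1}M$ has three distinct eigenvalues. It follows that $\rk M=2$, $a_2\neq0$ and $\rk\sfB_\kappa=6+8+4$.

The equation $\det M=0$ says that $a_0,\dots,a_4$ satisfy the linear recurrence with characteristic polynomial $T^2-(a_3/a_2)T-a_2/r$. If $s,s'$ are its roots, then $I=ra_2(s-s')^2$. Hence $s\neq s'$ and $a_k=bs^k+b's'^k$ for some $b,b'$. This proves \eqref{eq:secant}. We obtain \eqref{eq:I} from
\[ra_2=a_0a_2-a_1^2=bb'(s-s')^2,\qquad\chi(\kappa,\kappa)=2I\Delta+w^2.\]

Finally, evaluate the 4-form on $z\in U$ and three of $y_1,y_2,\partial_1,\partial_2$. The polynomial part gives zero because an index is repeated. The result is $\pm\mu$ times the coefficient in $z$ of the omitted vector. The same applies to the indices $3,4$, which proves the last claim.
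\end{proof}

\section{Integrality}\label{sec:int}

Here we combine Proposition \ref{prop:hess} with the integrality of Chern characters, and prove the necessary conditions in Theorems \ref{thm:main} and \ref{thm:rank}.

\subsection{The arithmetic obstruction}

\begin{theorem}\label{thm:arith}
Let $u$ be the Chern character of a perfect complex of non-zero rank. Suppose that $\kappa(u)_2$ is exceptional, $\ex(u)=0$ and $\chi(u,u)\leq4$.
\begin{enumerate}
\item The triple $(X,K,h)$ is split.
\item If $u=(1,0,-\gamma,-\beta,-n)$, then for some integer $N\geq1$ we have
\[K=\Q(\sqrt{1-4N}),\quad \chi(u,u)=2w^2=4,\quad\gamma^2=6N+2,\quad n=3N-1.\]
In particular $d\equiv3\pmod4$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:nec}
The conclusions of Theorem \ref{thm:arith} hold in the following cases:
\begin{enumerate}
\item $u=1-v$, where $\gamma$ is exceptional and $[\cP^{(q)}_v(X)]^\red\neq0$;
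\item $u=\ch(E)$, where $E$ is a simple semi-regular sheaf of positive rank and $\kappa(u)_2$ is exceptional.
\end{enumerate}
In the first case $\rvd=4$.
\end{corollary}

\begin{proof}
In both cases $\ex(u)=0$, by Theorem \ref{thm:van} and Lemma \ref{lem:sr}. So $\sfB_u|_\sfF$ has rank $18$.

In (1) this means $\rho_\gamma=12$, and hence $\rvd=6-\frac12\chi(u,u)$. The monomial expressions for $h^2$ and $w$ show that no non-zero vector field annihilates $\gamma$. Proposition \ref{prop:trans} gives $\chi(u,u)\leq4$, and then Theorem \ref{thm:arith}(2) gives $\rvd=4$.

In (2) we have $\dim\Ext^2(E,E)=18$. The map $U\to\Ext^1(E,E)$ is injective by the last assertion of Proposition \ref{prop:hess}. So $\chi(u,u)\leq2-16+18=4$.
\end{proof}

The main step towards Theorem \ref{thm:arith} is to identify the field of the slopes in \eqref{eq:secant}.

\begin{proposition}\label{prop:field}
Under the hypotheses of Theorem \ref{thm:arith}, we have $\Q(s)=K$.
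\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
(1) By Proposition \ref{prop:field} we have $s'=\bar s$. The equations $b+b'=r$ and $bs+b's'=0$ give $b\in K$ and $b'=\bar b$. So $w^2/2\Delta=b\bar b\,(s-\bar s)^4$ is a norm. On the other hand, write $w=kz_1z_2z_3z_4+\bar k\bar z_1\bar z_2\bar z_3\bar z_4$ with $k\in K$. Then
\[w^2=2k\bar k\int_X\prod_jz_j\bar z_j,\qquad\Delta=\frac{\det(c_{jk})}{d^2}\int_X\prod_jz_j\bar z_j.\]
Hence $\det(c_{jk})$ is a norm.

(2) Put $N=a_2^2\Delta>0$. Consider the integral endomorphism
\[H^2(X,\Z)\xrightarrow{\ \cup\gamma\ }H^6(X,\Z)\cong H_2(X,\Z)\longrightarrow H^2(X,\Z),\]
whose last arrow contracts a bivector with $\gamma$. The product $x_1x_3\cup\gamma$ equals $-a_2x_1x_3x_2y_2x_4y_4$. This corresponds to $\pm a_2\Delta$ times the bivector dual to $y_1y_3$. The only term of $\gamma$ containing $y_1y_3$ is $-a_2x_1y_1x_3y_3$. So $x_1x_3$ is an eigenvector with eigenvalue $\pm N$, and therefore $N\in\Z$.

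Now $\frac14\chi(u,u)=I\Delta=3N-n$ is an integer in $(0,1]$. Hence $n=3N-1$, $w^2=2$ and $\gamma^2=6a_2^2\Delta+w^2=6N+2$. By \eqref{eq:I} we have $(s-s')^2=a_2/N$, so that
\[(s+s')^2=(s-s')^2-4a_2=(1-4N)(s-s')^2.\]
Since $s+s'$ is rational, $K=\Q(s-s')=\Q(\sqrt{1-4N})$.
\end{proof}

\subsection{Cayley forms}

\begin{proof}[Proof of Proposition \ref{prop:field}]
The even integer $\chi(u,u)=\chi(\kappa,\kappa)$ is $2$ or $4$. Replace $\Lambda$ by its conjugate $e^{-u_1/r}\Lambda e^{u_1/r}\subset\Lambda_\Q$. This lattice is still even and unimodular, and $\chi(\kappa,xyzt\cdot\kappa)\in\Z$ for all $x,y,z,t\in\Lambda$.

\medskip
\noindent\emph{Step 1.} We factor $\kappa$. For $z\in H^1(X,\C)$, let $\iota_z\in H_1(X,\C)$ be defined by $\iota_zh=z$. Then $\iota_zz'$ is a symplectic form with Lagrangians $V_\pm$. Put
\[L^\pm_s=\{\iota_z-sz:z\in V_\pm\},\qquad\Lambda_1=L_s^+\oplus L_{s'}^-,\qquad\Lambda_2=L_s^-\oplus L_{s'}^+.\]
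We have $(\iota_z-sz,\iota_{z'}-s'z')=(s-s')\iota_zz'$. Hence $\Lambda_\C=\Lambda_1\oplus\Lambda_2$ is an orthogonal decomposition, and each $\Lambda_i$ is displayed as a sum of two maximal isotropic subspaces.

The spin representation is the graded tensor product of the spin representations $\mathbb S_1,\mathbb S_2$ of $\Lambda_1,\Lambda_2$. Let $p_1,p_1',p_2,p_2'$ be pure spinors annihilated by $L_s^+,L_{s'}^-,L_s^-,L_{s'}^+$. As $\dim\Lambda_i=8$, the spinors $p_i$ and $p_i'$ lie in the same half $\mathbb S_i^+$. On $\mathbb S_1^+\otimes\mathbb S_2^+$, the form $\chi$ is a product $\chi_1\otimes\chi_2$ of invariant symmetric forms. We normalize $\chi_i(p_i,p_i')=1$.

Comparing annihilators shows that $e^{sh}$ and $e^{s'h}$ are multiples of $p_1\otimes p_2$ and $p_1'\otimes p_2'$. Likewise $\bigwedge^4V_+$ and $\bigwedge^4V_-$ are spanned by $p_1\otimes p_2'$ and $p_1'\otimes p_2$. Thus
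\[\kappa=c_{00}\,p_1\otimes p_2+c_{11}\,p_1'\otimes p_2'+c_{01}\,p_1\otimes p_2'+c_{10}\,p_1'\otimes p_2,\]
with $2c_{01}c_{10}=w^2$ and $2c_{00}c_{11}=\chi(\kappa,\kappa)-w^2=w^2$. The coefficient matrix has determinant zero. So $\kappa=\psi_1\otimes\psi_2$ with $\chi_i(\psi_i,\psi_i)\neq0$.

\medskip
\noindent\emph{Step 2.} We extract an integral 4-form. For $a$ in the Clifford algebra, put $\langle a\rangle=\chi(\kappa,a\kappa)/\chi(\kappa,\kappa)$. Since $\mathfrak{spin}$ acts by skew operators for the symmetric form $\chi$, we have $\langle xy\rangle=\frac12(x,y)$. Consequently
\begin{equation}\label{eq:Phi}
\Phi(x,y,z,t)=4\langle xyzt\rangle-(x,y)(z,t)+(x,z)(y,t)-(x,t)(y,z)
\end{equation}
is four times the value of $\langle\,\cdot\,\rangle$ on the antisymmetrized product. So $\Phi$ is alternating. It is integral on $\Lambda$, because $\chi(\kappa,\kappa)$ divides $4$.

Take the four arguments from $\Lambda_1\cup\Lambda_2$. If an odd number lie in $\Lambda_1$, then $\Phi$ vanishes by parity. If exactly two do, it vanishes because $\chi_1(\psi_1,a\psi_1)=0$ for $a\in\mathfrak{spin}(\Lambda_1)$. Hence $\Phi=\phi_1+\phi_2$, where $\phi_i$ is the 4-form on $\Lambda_i$ defined from $\psi_i$ by \eqref{eq:Phi}.

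Let $g_i(x,y)$ be the pairing of the projections of $x,y$ to $\Lambda_i$, and put
\[G_i(x,y)=g_i(x,x)g_i(y,y)-g_i(x,y)^2.\]
Let $O\subset\overline\Q$ be the valuation ring of a finite place and $x,y\in\Lambda\otimes O$. By unimodularity, $\Phi(x,y,\cdot,\cdot)$ defines an endomorphism of $\Lambda\otimes O$. By Lemma \ref{lem:cayley} below, $-G_i(x,y)$ is zero or an eigenvalue of its square. Therefore
\begin{equation}\label{eq:G}
G_1(x,y),\ G_2(x,y)\in O\qquad\text{for all }x,y\in\Lambda\otimes O.
\end{equation}

\medskip
\noindent\emph{Step 3.} We show that the decomposition is rational. Let $\epsilon$ be the involution that is $+1$ on $\Lambda_1$ and $-1$ on $\Lambda_2$. It is the product of two involutions. The first distinguishes $L^+$ from $L^-$ and becomes rational after multiplication by $\sqrt{-d}$. The second distinguishes $L_s$ from $L_{s'}$ and becomes rational after multiplication by $s-s'$. So
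\[\epsilon=\sqrt m\,\eta,\qquad\eta\in\mathrm{End}(\Lambda_\Q),\]
where $m$ is the square-free integer congruent to $-d(s-s')^2$ modulo squares.

We have $2g_1(x,y)=(x,(1+\epsilon)y)$. By \eqref{eq:G} and Lemma \ref{lem:lattice} below, $2g_1$ is integral at every finite place, and hence so is $\epsilon$. As $m$ is square-free, $\eta$ preserves $\Lambda$. Then $m\eta^2=1$ forces $m=\pm1$.

Suppose $m=-1$. Then $\eta$ makes $\Lambda$ a free $\Z[i]$-module of rank $8$. At a place above $2$, the form $2g_1$ reduces to $(x,(1+\eta)y)$, which has rank $8$. This contradicts Lemma \ref{lem:lattice} with $c=\frac12$. Hence $m=1$, that is, $\Q(s)=\Q(\sqrt{-d})$.
\end{proof}

Two lemmas were used above. The first is a familiar property of the Cayley form \cite{HL}, which we prove in our normalization.

\begin{lemma}\label{lem:cayley}
Let $x,y\in\Lambda_1$ span a plane with Gram determinant $G\neq0$. Define $T\in\mathrm{End}(\Lambda_1)$ by $(Tz,t)=\phi_1(x,y,z,t)$. Then $T^2=-G$ on $\langle x,y\rangle^\perp$. The same holds for $\Lambda_2$.
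\end{lemma}

\begin{proof}
After a change of basis of determinant one, $x\perp y$. Then $(2xy)^2=-G$ in the Clifford algebra. The map $\Lambda_1\to\mathbb S_1^-$, $z\mapsto z\psi_1$, is injective since $2\langle tz\rangle=(t,z)$. Both spaces have dimension $8$, so it is bijective. Define $T'$ by $(T'z)\psi_1=2xyz\,\psi_1$. Then $T'^2=-G$. For $z\perp x,y$, formula \eqref{eq:Phi} gives
\[(T'z,t)=4\langle txyz\rangle=\phi_1(t,x,y,z)=-(Tz,t).\]
So $T=-T'$ on $\langle x,y\rangle^\perp$, and $T$ preserves this subspace because $\phi_1$ is alternating.
\end{proof}

\begin{lemma}\label{lem:lattice}
Assume \eqref{eq:G}. Write $g_1=c\,g'$, where $g'$ is $O$-valued on $\Lambda\otimes O$ with non-zero reduction. If $|c|>1$, then the reduction of $g'$ has rank one and $|2c|\leq1$.
\end{lemma}

\begin{proof}
Every plane is degenerate for the reduction of $g'$. In any characteristic, a symmetric bilinear form of rank at least two has a non-degenerate plane. So the rank is one, and there is an $x$ with $g'(x,x)$ a unit. The module $\Lambda'=\{y:g'(x,y)=0\}$ is a direct summand of rank $15$.

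Let $y\in\Lambda'$. Integrality of $G_1(x,y)$ gives $|g_1(y,y)|\leq|c|^{-1}$. Next, $g_2(x,x)=(x,x)-g_1(x,x)$ has absolute value $|c|$, while $g_2(x,y)=(x,y)$ is integral. Integrality of $G_2(x,y)$ thus gives $|g_2(y,y)|\leq|c|^{-1}$. Hence $|(y,y)|\leq|c|^{-1}$ on $\Lambda'$. The reduction of the quadratic form $\frac12(y,y)$ is non-degenerate of rank $16$, so it cannot vanish on a hyperplane. Therefore $|2|\leq|c|^{-1}$.
\end{proof}

\section{Semi-regular surfaces}\label{sec:surf}

It remains to show that the possibilities left by Theorem \ref{thm:arith} occur.

\begin{theorem}\label{thm:exist}
Let $N\geq1$, and let $(X,K,h)$ be split with $K=\Q(\sqrt{1-4N})$. Then some $X'$ isogenous to $X$ contains a Cohen-Macaulay surface $S$ with the following properties.
\begin{enumerate}
\item $I_S$ is semi-regular, $[S]$ is exceptional, and $\chi(\cO_S)=3N-1$.
\item $[\cP^{(q)}_v(X')]^\red\neq0$ for $v=\ch(\cO_S)$ and all $q\in\{-1,0,1\}$.
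\item If $N$ is odd, then $S$ is smooth and connected, with $K_S^2=21N-5$.
\end{enumerate}
\end{theorem}

We construct the surfaces on products of abelian surfaces, study their smoothings, and then move them into the given isogeny class.

\subsection{Construction}
Let $C$ be a curve of genus two, embedded in its Jacobian $(J,\theta)$ by means of a Weierstrass point. Thus $C=-C$. Let $\pi:J\to A$ be an isogeny of degree $N$ and $X_0=A\times J$. No non-zero translation preserves $C$, so the set $\Sigma\subset A$ of points with more than one preimage in $C$ is finite.

Fix $r\geq1$ with $r^2<4N$ and a line bundle $L$ of degree $r+1$ on $C$. We take $L=K_C$ if $r=1$. Let $\Psi$ be the autoequivalence of $D^b(A\times J)$ given by pushforward along $(a,p)\mapsto(a+\pi(p),p)$, followed by the Fourier-Mukai transform \cite{Muk} in the second factor. Define
\[E=\Psi(I_0\boxtimes L),\]
where $I_0$ is the ideal sheaf of $0\in A$.

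\begin{proposition}\label{prop:sheaf}
The 4-fold $X_0$ has a split Weil structure $(K,h)$ with $K=\Q(\sqrt{r^2-4N})$ such that the following hold.
\begin{enumerate}
\item $\kappa(\ch E)\in\Q[h]\oplus W$, with $w^2=2$ and $a_2^2\Delta=N/r^2$.
\item The derived dual $E^\vee$ is a simple semi-regular torsion free sheaf of rank $r$.
\item If $r=1$, then $E^\vee$ is a line bundle twist of $I_S$, for a Cohen-Macaulay surface $S$ with support \eqref{eq:S} and $\chi(\cO_S)=3N-1$.
\end{enumerate}
\end{proposition}

Taking $r=2$ and $N=d+1$ gives the second statement of Theorem \ref{thm:rank}.

\begin{proof}
(1) We compute on $J\times J$, after pulling back along $\pi\times1$. To a quadratic form $Q$ in $k$ variables attach a class $[Q]\in H^2(J^k,\C)$, linear in $Q$, such that $[\ell^2]=\ell^*\theta$ for integral linear forms $\ell$. For any linear form $\ell\neq0$, the class $P_\ell=\frac12[\ell^2]^2$ spans $\bigwedge^4(H^1(J)\otimes\ell)$. Choose the sign of the coordinate $y$ so that the Poincar\'e bundle has class $[2x'y]$. Then
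\[\ch(E)=\int_{x'\in J}(1-NP_{x-x'})\,([x'^2]+rP_{x'})\,e^{[2x'y]}.\]
Let $\alpha$ be a root of $T^2-rT+N$ and $c=\bar\alpha-\alpha$. On $J$ we have
\[1-N\,\pt=\frac{\bar\alpha e^{-\alpha\theta}-\alpha e^{-\bar\alpha\theta}}{c},\qquad\theta+r\,\pt=\frac{e^{\bar\alpha\theta}-e^{\alpha\theta}}{c}.\]
The cohomological Fourier transform sends $1,\theta,\pt$ to $\pt,-\theta,1$. Hence
\[\int_{x'\in J}e^{[a(x-x')^2+a'x'^2+2x'y]}=e^{a[x^2]}\big((a+a')^2-(a+a')[\ell^2]+P_\ell\big),\qquad\ell=y-ax.\]
Put $z=y+\alpha x$. Summing the four terms and using $[xz]P_z=0$, we find
\begin{gather*}
\ch(E)=e^{[xy]}\big(\bar\alpha e^{-h/c}+\alpha e^{h/c}+w\big),\\
h=[z\bar z]=[y^2+rxy+Nx^2],\qquad w=-c^{-2}(\bar\alpha P_z+\alpha P_{\bar z}).
\end{gather*}
Let $K=\Q(\alpha)$ act with eigenspaces $V_+=H^1(J)\otimes z$ and $V_-=H^1(J)\otimes\bar z$. The class $h$ is ample because $z\bar z$ is positive definite. So $(X_0,K,h)$ is of Weil type, $w\in W$, and
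\[\kappa(\ch E)=\bar\alpha\,e^{(1/r-1/c)h}+\alpha\,e^{(1/r+1/c)h}+w.\]
This gives $a_2=4N/(rc^2)$. On $J\times J$ we have $\int h^4/24=c^4/16$ and $\int P_zP_{\bar z}=c^4$. Dividing by $\deg(\pi\times1)=N$ yields $\Delta=c^4/16N$ and $w^2=2$.

(2) The self-$\Ext$ groups of $I_0$ and of $L$ have dimensions $1,4,1$. So those of $E$ and $E^\vee$ have dimensions $1,8,18,8,1$. Since $8a_2^2\Delta=8N/r^2>2=w^2$, Proposition \ref{prop:hess}(1) and Lemma \ref{lem:sr} show that $E^\vee$ is semi-regular.

Write $L_y$ for the twist of $L$ by $y\in J$. The derived fibre of $E$ at $(a,y)$ lies in a triangle
\[E|_{(a,y)}\to R\Gamma(C,L_y)\to R\Gamma(J,\cO_{\pi^{-1}(a)}\otimes^{\mathbb L}L_y).\]
The last term has cohomology in degrees $-1$ and $0$. So $E$ has tor-amplitude $[0,1]$, and there is an exact sequence
\begin{equation}\label{eq:fibre}
H^0(L_y)\to\bigoplus_{p\in C\cap\pi^{-1}(a)}L_y|_p\to H^1(E|_{(a,y)})\to H^1(L_y)\to0.
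\end{equation}
Let $Z$ be the locus where $H^1(E|_{(a,y)})\neq0$.

Suppose $r=1$. Then $H^1(L_y)\neq0$ only for $y=0$. For $y\neq0$, the unique section of $L_y$ vanishes at the two points of $C$ with sum $y$. Thus $Z$ is the set \eqref{eq:S}. Suppose $r\geq2$. Then $H^1(L_y)=0$, and $p$ is a base point of $L_y$ only if $L_y\cong K_C(p)$. In all cases $\dim Z\leq2$. Hence $E^\vee$ is a sheaf of projective dimension at most one that is locally free in codimension one. It is therefore torsion free. By Corollary \ref{cor:nec}(2), the triple $(X_0,K,h)$ is split.

(3) A torsion free sheaf of rank one is a twist of an ideal sheaf $I_S$ of codimension at least two. Here $S$ has support $Z$, and it is Cohen-Macaulay because $I_S$ has projective dimension one. Finally, $4=\chi(I_S,I_S)=[S]^2-2\chi(\cO_S)$ and $[S]^2=6N+2$.
\end{proof}

\subsection{Smoothing}
From now on $r=1$. Let $\mathcal D$ be the 4-dimensional period domain of $(X_0,K,h)$. The class $\ch(I_S)\in\Q[h]\oplus W$ is Hodge on all of $\mathcal D$. By the semi-regularity theorem \cite[Thm.~5.1]{BF}, see also \cite[Thm.~2.1]{Mar3}, the sheaf $I_S$ deforms over a neighborhood $\mathcal U\subset\mathcal D$ of the base point. Twisting by the inverse determinant gives a flat family of surfaces $S_t\subset X_t$. After shrinking $\mathcal U$, each $S_t$ is Cohen-Macaulay and $\dim\Ext^2(I_{S_t},I_{S_t})\leq18$. So each $I_{S_t}$ is semi-regular, by Proposition \ref{prop:hess}(1) and Lemma \ref{lem:sr}.

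\begin{proposition}\label{prop:smooth}
For odd $N$, one can choose $C$ and $\pi$ so that $S_t$ is smooth and connected for $t$ in a non-empty open subset of $\mathcal U$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We arrange that $\pi(C)$ is nodal and that no Weierstrass point maps to a node. It suffices that, for $0\neq g\in\ker\pi$, the schemes $C\cap(C+g)$ are reduced, pairwise disjoint, and free of 2-torsion points. These are open conditions on a principally polarized abelian surface with a symmetric theta divisor and a finite subgroup. They do not depend on which symmetric theta divisor is used.

They hold on a product of two elliptic curves for the subgroup generated by a point whose two coordinates have order $N$. Indeed, for $g=(g_1,g_2)$ the intersection is $\{(g_1,0),(0,g_2)\}$, and $N$ is odd. So they hold for nearby Jacobians.

\medskip
\noindent\emph{Step 2.} We describe the singularities of $S$. The sheaf version of \eqref{eq:fibre} shows that $h^1(E)$ has length one at each generic point of $S$. For $A\times\{0\}$ this is the reducedness of $W^1_2(C)$. For the second component it is the reducedness of the universal divisor, and for $\Sigma\times J$ it is the transversality of the branches. Since $h^1(E)$ is locally $\mathcal Ext^2(\cO_S,\cO_{X_0})$, the surface $S$ is generically reduced. Being Cohen-Macaulay, it is reduced.

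The map $(p,p')\mapsto(\pi(p),p+p')$ is an immersion of $C\times C$. Its image meets $A\times\{0\}$ along the image $D_0$ of the antidiagonal. Let $a\in\Sigma$ have preimages $p_1,p_2\in C$. Transversality of the branches means $p_2\neq-p_1$. The sheet $Y_i$ of $C\times C$ over the $i$th branch meets $\{a\}\times J$ along $D_i=C+p_i$. The curves $D_1,D_2$ meet transversally at $0$ and $p_1+p_2$. Away from these two \emph{corners}, $S$ has at worst two smooth sheets crossing normally along one of the curves $D_0,D_1,D_2$.

At either corner choose coordinates $(a_1,a_2,l_1,l_2)$ with
\[\{a\}\times J=\{a_1=a_2=0\},\qquad Y_i=\{a_i=l_i=0\}.\]
Here $l_i$ is a local equation of $C+p$, with $p$ moving along the $i$th branch. At $(a,0)$ we then have $A\times\{0\}=\{l_1=l_2=0\}$. The ideal of $S$ is
\[(a_1l_2,\,a_2l_1)\ \text{ at }(a,0),\qquad(a_1a_2,\,a_1l_2,\,a_2l_1)\ \text{ at }(a,p_1+p_2).\]

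\medskip
\noindent\emph{Step 3.} Restrict the family to a disc in $\mathcal U$ through the base point, with parameter $t$. Near an ordinary point of a double curve, it has the form $\{\zeta=0,\ \xi\eta=t\tau\}$. The restriction of $\tau$ to the curve is a section of the tensor product of its normal bundles in the two sheets. Call these sections $\tau_0,\tau_1,\tau_2$. On the normalization $C$ of $D_0$, this line bundle has degree $-2+2=0$. On $D_1$ and $D_2$ it is $K_C$.

Near $(a,0)$ the family is
\begin{equation}\label{eq:corner1}
a_2l_1=tf_1,\qquad a_1l_2=tf_2.
\end{equation}
So the sections extend across this corner. The value $f_i(0)$ is the value there of $\tau_i$, and also of $\tau_0$ on one branch of $D_0$. Near $(a,p_1+p_2)$, the Hilbert-Burch theorem shows that after a coordinate change the family is cut out by the maximal minors of
\begin{equation}\label{eq:corner2}
\begin{pmatrix}a_1&tk_1&l_1\\tk_2&a_2&l_2\end{pmatrix}.
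\end{equation}
Here $\tau_1=k_1l_2$ and $\tau_2=k_2l_1$, so both extend and vanish at this corner.

\medskip
\noindent\emph{Step 4.} We choose the disc so that $\tau_0\neq0$. A real $(2,2)$-class that stays Hodge to first order along $\mathcal D$ is invariant under $\mathfrak{su}(2,2)$. It therefore lies in the span of $h^2$ and $W$, where the intersection form is positive definite. The class of $A\times\{0\}$ has square zero. So we can choose a disc along which it fails to stay Hodge to first order.

Suppose $\tau_0=0$. Then the first order deformation of $S$ contains one of $A\times\{0\}$ minus a finite set. Removing finitely many points from a smooth surface is injective on $H^1$ of a vector bundle. So the obstruction to deforming $A\times\{0\}$ to first order vanishes, a contradiction.

\medskip
\noindent\emph{Step 5.} As a non-zero section of a line bundle of degree zero, $\tau_0$ vanishes nowhere. Hence $f_1,f_2$ in \eqref{eq:corner1} are units, and $\tau_1,\tau_2\neq0$. Now $\tau_1$ is a non-zero section of $K_C$ vanishing at $p_2$, which is not a Weierstrass point. Its zeros are therefore simple, and likewise for $\tau_2$. In particular $k_1,k_2$ are units, and we may absorb them by rescaling the first two columns of \eqref{eq:corner2}.

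For small $t\neq0$, the equations \eqref{eq:corner1} define a smooth surface. The minors of \eqref{eq:corner2} define the smooth surface $a_1a_2=t^2$, $tl_1=a_1l_2$. The surfaces $\xi\eta=t\tau$ are smooth because $\tau$ has at most simple zeros along the double curve. So $S_t$ is smooth. It is connected since $S$ is reduced and connected, and both properties are open in $\mathcal U$.
\end{proof}

\subsection{Isogeny classes}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Split Hermitian spaces of rank four over $K$ are all isometric. Hence $(X,K,h)$ is isogenous to a member of the family over $\mathcal D$; see \cite{vG1}. The rational points of the special unitary group are dense in $SU(2,2)$, and they act on $\mathcal D$ by isogenies. So the members isogenous to $X$ are dense in $\mathcal D$. Choose one of them, $X'=X_t$, with $t\in\mathcal U$. If $N$ is odd, take $t$ in the open set of Proposition \ref{prop:smooth}. Then $S=S_t$ satisfies (1).

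Since $\cO_S$ is pure, the surjection $\cO_{X'}\to\cO_S$ is a point of $\cP^{(q)}_v(X')$ for every $q$. Near a semi-regular point, the moduli space is smooth of dimension $\rvd$ and the reduced cycle restricts to the fundamental class up to sign \cite[Thm.~1.7, \S5.2]{BKP}. This proves (2).

If $S$ is smooth, then $K_S^2-c_2(S)=[S]^2=6N+2$ by the self-intersection formula. Noether's formula gives $K_S^2+c_2(S)=12(3N-1)$. Hence $K_S^2=21N-5$.
\end{proof}

Theorem \ref{thm:exist} shows that (iii) implies (i) and (ii) in Theorem \ref{thm:main}. The converse implications and the numerical statement are Corollary \ref{cor:nec}.

\end{document}
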